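\documentclass{amsart}
\title{Burnside's theorem fails for Hopf algebras up to Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,enumerate}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{conv*}{Convention}
\newtheorem{exmp}[lem]{Example}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\triangleright}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
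\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
  A semisimple Hopf algebra of dimension $p^aq^b$ can be simple, as twists of
  solvable group algebras show. We construct examples of odd dimension
  $p^aq^b$, some of them group-theoretical, whose whole Morita class consists
  of simple Hopf algebras. Thus neither Burnside's theorem nor the
  Feit--Thompson theorem holds for Hopf algebras, even up to twisting or
  Morita equivalence.
\end{abstract}

\maketitle

\section*{Introduction}

A Hopf algebra is \emph{simple} if it has no proper nontrivial normal Hopf
subalgebra. It is \emph{semisolvable} if it is built by successive extensions
from commutative and cocommutative ones. Semisimple complex Hopf algebras of
prime power dimension are semisolvable \cite{Ma,MW}, and Montgomery asked
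whether the same holds in dimension $p^aq^b$, as Burnside's theorem suggests
(see \cite{GN,Na2}). Galindo and Natale \cite{GN} found simple examples of
dimension $p^2q^2$. These are twists of supersolvable group algebras, so
undoing the twist restores semisolvability, and the positive results allow for
this. Natale \cite{Na} proved semisolvability up to a cocycle twist in all
dimensions below $60$. Etingof, Nikshych, and Ostrik \cite{ENO11} proved that
in dimension $p^aq^b$ the representation category is solvable, in a sense
invariant under \emph{Morita equivalence}, a relation that includes twisting
and duality. What remains of Montgomery's question is whether a semisimple
Hopf algebra of dimension $p^aq^b$ is semisolvable up to twisting, or at least
up to Morita equivalence. The Feit--Thompson theorem raises the same question
in odd dimension.

The answer to both questions is no. Let $p$ and $q$ be odd primes, one of
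which has even multiplicative order modulo the other. We construct a
semisimple Hopf algebra $H$ of dimension $p^aq^b$ such that \emph{every} Hopf
algebra Morita equivalent to $H$ is simple (Theorem~\ref{thm-main},
Corollary~\ref{cor-burnside}). For suitable primes, such as $3$ and $7$, one
can take $H$ group-theoretical.

Our setting resembles Liptrap's generalization \cite{L} of the
Tambara--Yamagami categories \cite{TY}. There a group of invertible objects,
the \emph{serfs}, permutes the other simple objects, the \emph{lords},
transitively, and the pentagon equations force a nondegenerate bicharacter on
the stabilizer. We replace the grading group $\Z_2$ of \cite{L} by a larger
solvable group and pass to a stabilizer twice. In the Drinfeld center, the
stabilizer of a lord limits which objects can commute. For a fiber functor, the
stabilizer carries a nondegenerate cocycle and so has square order. This
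parity condition excludes normal Hopf subalgebras (Theorem~\ref{thm-crit}).
That a nondegenerate cocycle can destroy normality is the idea of \cite{GN};
our task is to force it throughout a Morita class.

For earlier Hopf algebras built from Tambara--Yamagami categories, see Nikshych
\cite{Ni}; those are semisolvable. For the simple semisimple Hopf algebras
known previously, and their Morita classes, see Andruskiewitsch and M\"uller
\cite{AM}.

\section{Feudal categories}

\begin{conv*}
  The ground field is $\CC$ and groups are finite. Module categories are
  semisimple. We write $n_p$ for the $p$-part of an integer $n$. Our reference
  for tensor categories is \cite{EGNO}.
\end{conv*}

\begin{defn}
  A \emph{metric group} is an abelian group $V$ with a nondegenerate quadratic
  form $\kappa\colon V\to\CC^\times$. A \emph{Lagrangian} is a subgroup of
  order $\sqrt{\abs V}$ on which $\kappa=1$. The \emph{Gauss sum} of $V$ is
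  $\sum_v\kappa(v)$.
\end{defn}

Let $r$ be a power of an odd prime $\ell$. A nondegenerate Hermitian space
$(X,h)$ over $\F_{r^2}$ is a metric group under
$\kappa(x)=\exp(2\pi i\Tr h(x,x)/\ell)$, where $\Tr$ is the trace from
$\F_{r^2}$ to $\F_\ell$.

\begin{lem}\label{lem-gauss}
  A metric group with a Lagrangian has positive Gauss sum. A Hermitian space
  of dimension $n$ over $\F_{r^2}$ has Gauss sum $(-r)^n$.
\end{lem}

\begin{proof}
  The sum of $\kappa$ over a nontrivial coset of a Lagrangian is zero. A
  Hermitian space has an orthonormal basis, and the norm
  $\F_{r^2}^\times\to\F_r^\times$ is $(r+1)$-to-one, so a line has Gauss sum
  $1-(r+1)$.
\end{proof}

\begin{defn}
  Let $G$ be a group and $A$ an abelian group. A \emph{$G$-feudal category
  with serfs $A$} is a faithfully graded fusion category
  $\cC=\bigoplus_{g\in G}\cC_g$ with trivial component $\cD=\Vect_A$. For
  $J\le G$ put $\cC_J=\bigoplus_{g\in J}\cC_g$. We say $J$ \emph{splits} if
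  some indecomposable $\cD$-module category extends to a $\cC_J$-module
  category.
\end{defn}

The terms follow \cite{L}, where $G=\Z_2$. The simple objects of the center
$\cZ(\cD)$ form the metric group $V=A\oplus\hat A$, with
$\kappa(a,\lambda)=\lambda(a)$. Their double braiding is the bicharacter $b$
of $\kappa$. The next two theorems collect what we need from the literature.

\begin{mainthm}[Etingof, Nikshych, and Ostrik \cite{ENO10}; Gelaki, Naidu, and
  Nikshych \cite{GNN}]\label{thm-ext}\
  \begin{enumerate}[{\normalfont (i)}]
  \item A $G$-feudal category with serfs $A$ induces an isometric action of
    $G$ on $V$. Conversely, given such an action with $H^3(G,V)=0$, one can
    choose components, tensor products, and associators so that the pentagon
    holds up to a cocycle in $Z^4(G,\CC^\times)$. If this cocycle is a
    coboundary, the action comes from a $G$-feudal category.
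  \item $\cZ(\cC)$ is the equivariantization of a braided $G$-crossed category
    $\bigoplus_g\cZ_g$ with $\cZ_e=\cZ(\cD)$. Its braiding on $X_g\otimes X'$
    is the crossed braiding $X_g\otimes X'\to g(X')\otimes X_g$ followed by the
    equivariant structure of $X'$. The equivariant multiples of $\one$ form a
    symmetric subcategory $\cE=\Rep G$.
  \end{enumerate}
\end{mainthm}

\begin{mainthm}[Ostrik \cite{O}, see also {\cite[\S10]{ENO10}}; Meir and
  Musicantov \cite{MM}]\label{thm-mod}\
  \begin{enumerate}[{\normalfont (i)}]
  \item Indecomposable $\cD$-module categories $\cN$ correspond bijectively to
    Lagrangians $\Lambda(\cN)\le V$, where $\Lambda(\cN)$ consists of the $v$
    for which $v\otimes-$ is the identity module functor of $\cN$, up to
    isomorphism. The group of autoequivalences of $\cN$ is $V/\Lambda(\cN)$,
    and $\Fun_\cD(\cN',\cN)$ has $\abs{\Lambda(\cN)\cap\Lambda(\cN')}$ simple
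    objects. These identifications are $G$-equivariant, with $g$ acting by
    $\cC_g\boxtimes_\cD-$. In particular a split subgroup fixes a Lagrangian.
  \item Suppose $J$ fixes $\Lambda(\cN)$ and $H^2(J,V/\Lambda(\cN))=0$. Then
    one can choose an action of $\cC_J$ on $\cN$ whose pentagon holds up to a
    cocycle in $Z^3(J,\CC^\times)$. If this cocycle is a coboundary, $\cN$
    extends to $\cC_J$.
  \item Every indecomposable $\cC$-module category is \emph{induced} from a
    pair $(J,\cN)$. That is, it has the form
    $\cC\boxtimes_{\cC_J}\cN=\bigoplus_{g\in G/J}\cC_g\boxtimes_\cD\cN$, with
    $\cN$ a $\cC_J$-module category that is indecomposable over $\cD$.
  \item For $\cC$-module categories $\cM_1,\cM_2$, the category
    $\Fun_\cC(\cM_2,\cM_1)$ is the $G$-equivariantization of
    $\Fun_\cD(\cM_2,\cM_1)$.
  \end{enumerate}
\end{mainthm}

In (iv), an equivariant structure on $\Phi$ is a coherent family of
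isomorphisms $\Phi(X\otimes m)\cong X\otimes\Phi(m)$ for $X\in\cC_g$. The
half-braiding of $\pi\in\cE$ with $\cC_g$ is given by $\pi(g)$. So
$\Phi\mapsto\pi\otimes\Phi$ is the usual action of $\Rep G$ on an
equivariantization.

\begin{lem}\label{lem-lone}
  Let $\cM_i$ be induced from $(J_i,\cN_i)$, and put $J=J_1\cap J_2$. Then
  $\Fun_\cC(\cM_2,\cM_1)$ has a single simple object iff
  \begin{itemize}
  \item $G=J_1J_2$,
  \item $J$ is transitive on the simple objects of $\Fun_\cD(\cN_2,\cN_1)$,
    and
  \item the stabilizer $J_0$ of one of them acts on it with a
    \emph{nondegenerate} $2$-cocycle $\alpha$, meaning that $\CC^\alpha J_0$
    is a matrix algebra.
  \end{itemize}
  In that case it is the category of $\CC^\alpha J_0$-modules, as a module
  category over $\cE$.
\end{lem}

\begin{proof}
  The category $\Fun_\cD(\cM_2,\cM_1)$ is a sum of nonzero blocks indexed by
  the $G$-set $G/J_1\times G/J_2$. The block $\Fun_\cD(\cN_2,\cN_1)$ has
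  stabilizer $J$. An equivariantization is the sum, over orbits of simple
  objects, of the module categories of the twisted group algebras of the
  stabilizers.
\end{proof}

\section{Simple Hopf algebras}

\begin{defn}
  A Hopf algebra $H$ is \emph{Morita equivalent} to a fusion category $\cC$ if
  $\Rep H\simeq\End_\cC(\cM)$ for an indecomposable module category $\cM$. Two
  semisimple Hopf algebras are Morita equivalent if one is Morita equivalent
  to the representation category of the other. We do not distinguish $H$ from
  $H^{\mathrm{cop}}$, since they have the same normal Hopf subalgebras.
\end{defn}

We recall the standard dictionary \cite[\S\S5.3, 7.12, 7.16]{EGNO}. Fiber
functors on $\End_\cC(\cM_1)$ correspond to module categories $\cM_2$ for which
$\Fun_\cC(\cM_2,\cM_1)$ has a single simple object. Such a pair gives a
semisimple Hopf algebra $H$ of dimension $\operatorname{FPdim}\cC$, and every
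Hopf algebra Morita equivalent to $\cC$ arises in this way.

The functor $X\mapsto X\otimes-$ identifies $\cZ(\cC)$ with the category of
Yetter--Drinfeld modules over $H$, possibly reversing the braiding. The
underlying vector space is the fiber functor defined by the action of
$\cZ(\cC)$ on $\Fun_\cC(\cM_2,\cM_1)$. The braiding of Yetter--Drinfeld
modules is $\sigma(x\otimes y)=x_{-1}y\otimes x_0$. Two objects
\emph{centralize} each other if their double braiding is the identity; this
does not change when the braiding is reversed.

\begin{mainthm}\label{thm-crit}
  Let $\cC$ be $G$-feudal with serfs $A$, and let $p$ be a prime not dividing
  $\abs A$. Let $\varphi\colon G\to\Z_p$ be a surjection and $c\in G$ an
  element of order $p$. Assume:
  \begin{enumerate}[{\normalfont (S1)}]
  \item Every proper normal subgroup of $G$ lies in $\ker\varphi$, and every
    nontrivial one contains $c$.
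  \item $V^G=0$, and $c$ acts nontrivially on $V$.
  \item If $J_1$ and $J_2$ split, $G=J_1J_2$, and $\abs{J_1\cap J_2}_p$ is a
    square, then $\varphi(J_1\cap J_2)\ne0$.
  \end{enumerate}
  Then every Hopf algebra Morita equivalent to $\cC$ is simple.
\end{mainthm}

For the rest of this section we keep these hypotheses, fix such a Hopf algebra
$H$, and let $\chi\in\cE$ be a character of $G$ with kernel $\ker\varphi$.

\begin{lem}\label{lem-dich}
  Suppose $X,X'\in\cZ(\cC)$ centralize each other and neither is a multiple of
  $\one$. Then one of them centralizes $\cE$ and the other centralizes $\chi$.
\end{lem}

\begin{proof}
  Write $X=\bigoplus X_g$ with $X_g\in\cZ_g$. Let $N(X)$ be the subgroup
  generated by the $g$ with $X_g\ne0$. It is normal, and $X$ centralizes
  $\pi\in\cE$ iff $N(X)$ acts trivially on $\pi$. Replacing $X$ by a tensor
  power of $\one\oplus X$, we may assume $X_g\ne0$ for all $g\in N(X)$. We do
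  the same for $X'$.

  Suppose $N(X)$ and $N(X')$ are both nontrivial, so both contain $c$. Let $x$
  be a simple summand of $X_c$ and let $v\in V$. The crossed braiding gives
  \[v\otimes x\cong x\otimes v\cong (cv)\otimes x.\]
  Hence the stabilizer of $x$ in $V$ contains $(c-1)V$, and every element of
  $(c-1)V$ occurs in $x\otimes x^*$. The degree $e$ parts of $X\otimes X^*$
  and $X'\otimes X'^*$ are objects of $\cZ(\cC)$ which centralize each other,
  and each contains all of $(c-1)V$. So $b$ is trivial on $(c-1)V$. But this
  subgroup is nonzero by (S2), and it is nondegenerate because
  $p\nmid\abs V$.

  We may therefore assume $N(X)=1$, so that $X$ centralizes $\cE$. If
  $N(X')\ne G$, then $X'$ centralizes $\chi$ by (S1). Suppose $N(X')=G$.
  Decompose $X=\bigoplus_{v\in V}X^v$ into isotypic parts. The double braiding
  maps $X^v\otimes X'_g$ to $X^{gv}\otimes X'_g$. It is the identity, so
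  $X^v=0$ unless $v\in V^G=0$. Thus $X\in\cE$. As $N(X')=G$ acts trivially on
  it, $X$ is a multiple of $\one$, contrary to hypothesis.
\end{proof}

\begin{lem}\label{lem-flip}
  There is $\pi\in\cE$ such that the braiding
  $\chi\otimes\pi\to\pi\otimes\chi$ of Yetter--Drinfeld modules over $H$ is
  not the flip of vector spaces.
\end{lem}

\begin{proof}
  Use the notation of Lemma~\ref{lem-lone}. The order of $J_0$ is a square.
  Its index in $J$ divides $\abs V$ by Theorem~\ref{thm-mod}(i), so $J_0$
  contains a Sylow $p$-subgroup of $J$. By (S3), $\chi$ is nontrivial on $J$,
  and hence on $J_0$.

  Let $T$ be the simple $\CC^\alpha J_0$-module. The vector space underlying
  $\pi\in\cE$ is
  \[\Hom_{J_0}(T,\pi\otimes T)=(\pi\otimes\End T)^{J_0},\]
  and the tensor structure is given by multiplication in $\End T$. For
  $\pi=\chi$ this space is spanned by an operator $u\in\End T$ on which
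  conjugation by $J_0$ acts through $\chi^{-1}$. The braiding of $\chi$ with
  $\pi$ is the flip iff $1\otimes u$ commutes with $(\pi\otimes\End
  T)^{J_0}$. For the regular representation $\pi$, the second tensor
  components of this space span $\End T$. So $u$ would be a scalar, and $\chi$
  would be trivial on $J_0$.
\end{proof}

Let $B\subseteq H$ be a normal Hopf subalgebra, with quotient
$\bar H=H/HB^+$. Then $B$ is a Yetter--Drinfeld module under the action
$h\ad x=h_1xS(h_2)$ and the coaction $\Delta$. So is $\bar H$, under left
multiplication and the coaction $\bar h\mapsto h_1S(h_3)\otimes\bar h_2$. The
first part of the next lemma is a Hopf-algebraic form of the link between
extensions and exact factorizations found by Gelaki \cite{Ge}.

\begin{lem}\label{lem-yd}
  Let $X$ be a Yetter--Drinfeld module.
  \begin{enumerate}[{\normalfont (i)}]
  \item $B$ and $\bar H$ centralize each other.
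  \item If $B$ centralizes $X$, then $H$ acts on $X$ through $\bar H$.
  \item If $\bar H$ centralizes $X$, then
    $\overline{y_{-1}}\otimes y_0=1\otimes y$ for $y\in X$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $x\in B$ and $h\in H$. Since $\bar x=\varepsilon(x)$, we have
  $\sigma(x\otimes\bar h)=\bar h\otimes x$. Project the first factor of
  $\Delta(h\ad x)=h_1x_1S(h_3)\otimes h_2\ad x_2$ to $\bar H$. As
  $h\ad x\in B$, this gives
  $1\otimes h\ad x=\overline{h_1S(h_3)}\otimes h_2\ad x$, whence
  $\bar h_2\otimes h_1\ad x=\bar h_1\otimes h_2\ad x$. Therefore
  \[\sigma(\bar h\otimes x)=h_1\ad(S(h_3)\ad x)\otimes\bar h_2
    =h_2\ad(S(h_3)\ad x)\otimes\bar h_1=x\otimes\bar h,\]
  which proves (i). For (ii), apply $\varepsilon\otimes\mathrm{id}$ to
  $\sigma^2(x\otimes y)=x\otimes y$ to get $xy=\varepsilon(x)y$. For (iii),
  note that $\sigma^2(\bar1\otimes y)=\overline{y_{-1}}\otimes y_0$.
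\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
  Suppose $\CC\ne B\ne H$. Then the coaction on $B$ and the action on $\bar H$
  are nontrivial, so neither is a multiple of $\one$. The one-dimensional
  module $\chi$ has action given by a character $\eta$ of $H$, and coaction
  given by a grouplike $\gamma\in H$. Take $\pi$ as in Lemma~\ref{lem-flip}.
  Up to the flip, the two braidings between $\chi$ and $\pi$ are the operators
  \[y\mapsto\gamma y,\qquad y\mapsto\eta(y_{-1})y_0\qquad(y\in\pi).\]
  They are mutually inverse because $\cE$ is symmetric, so neither is the
  identity.

  By Lemmas~\ref{lem-dich} and~\ref{lem-yd}(i) there are two cases. If $B$
  centralizes $\pi$ and $\bar H$ centralizes $\chi$, then $H$ acts on $\pi$
  through $\bar H$ and $\bar\gamma=1$. So the first operator is the identity.
  If $\bar H$ centralizes $\pi$ and $B$ centralizes $\chi$, then
  $\overline{y_{-1}}\otimes y_0=1\otimes y$ and $\eta$ factors through
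  $\bar H$. So the second operator is the identity. Both cases are impossible.
\end{proof}

\section{Solvable examples}

\begin{conv*}
  From now on $p$ and $q$ are distinct odd primes.
\end{conv*}

\begin{mainthm}\label{thm-main}
  In each of the following cases there is a semisimple Hopf algebra $H$ of
  dimension $p^aq^b$, with $a,b\ge1$, such that every Hopf algebra Morita
  equivalent to $H$ is simple.
  \begin{enumerate}[{\normalfont (i)}]
  \item $q\equiv1\pmod p$ and $p$ has even order modulo $q$. Here $H$ can be
    taken group-theoretical.
  \item $q$ has even order modulo $p$.
  \end{enumerate}
\end{mainthm}

\begin{cor}\label{cor-burnside}
  These Hopf algebras have odd dimension $p^aq^b$ and solvable representation
  categories. None of them is Morita equivalent to a semisolvable Hopf algebra.
  None can be obtained from group algebras by any sequence of duals, twists,
  Morita equivalences, and extensions.
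\end{cor}

\begin{proof}
  Solvability of $\Rep H$ is \cite[Theorem 1.6]{ENO11}. The Morita class of $H$
  contains no nontrivial extension. It contains no group algebra or dual group
  algebra either, because a group of order $p^aq^b$ is not simple. Duals and
  twists do not change the Morita class.
\end{proof}

\begin{exmp}
  Case (i) applies to $p=3$, $q=7$, and the construction gives $a=38$. Case
  (ii) applies to $p=3$, $q=5$.
\end{exmp}

\begin{rem*}
  We have not tried to make $a$ and $b$ small. We do not treat the prime $2$,
  or pairs such as $\{3,13\}$ in which each prime has odd order modulo the
  other.
\end{rem*}

Both cases use the following groups.

\begin{defn}\label{defn-G}
  Let $R=R_1\times R_2$ be an elementary abelian $q$-group. Let $t$ be an
  automorphism of order $p$ which preserves each $R_i$ and fixes no nontrivial
  element, and put $F=R\rtimes\gen t$. Let $M$ be an $\F_p[F]$-module with an
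  invariant symplectic form $\gen{\cdot,\cdot}$. Assume that
  \begin{itemize}
  \item $R$ acts faithfully and $M^R=0$;
  \item $M=\bigoplus_{i\in\F_p}t^iM_0$, an orthogonal sum, for some
    $R$-submodule $M_0$;
  \item $M=W_1\oplus W_2$ for some $F$-submodules $W_1,W_2$.
  \end{itemize}
  Let $E=M\times\F_p$ be the Heisenberg group, with product
  \[(m,z)(m',z')=(m+m',z+z'+\gen{m,m'}).\]
  It has exponent $p$, and its center is generated by $c=(0,1)$. Let $E_i$ be
  the preimage of $W_i$. Put
  \[G=E\rtimes F,\qquad K_i=E_i\rtimes(R_i\rtimes\gen t),\]
  and let $\varphi\colon G\to\gen t\cong\Z_p$ be the projection. Then
  $K_1\cap K_2=\gen{c,t}\cong\Z_p^2$, and $G=K_1K_2$ by comparing orders.
\end{defn}

\begin{lem}\label{lem-G}
  The group $G$ satisfies \textup{(S1)}. Some class in $H^2(G,\CC^\times)$ is
  nontrivial on $\gen{c,t}$.
\end{lem}

\begin{proof}
  We have $[R,t]=R$ and $[M,R]=M$, so $[G,G]=ER=\ker\varphi$. Since $G$ is
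  solvable, this is its only maximal normal subgroup. A normal subgroup meeting
  $E$ nontrivially contains $c$. One meeting $E$ trivially centralizes $E$.
  Since $F$ acts faithfully on $M$, it then lies in $E$ and is trivial.

  Let $\gen{\cdot,\cdot}'$ be the orthogonal sum of the forms
  $i\gen{\cdot,\cdot}$ on the spaces $t^iM_0$. It is $R$-invariant, and
  $\gen{tm,tm'}'=\gen{m,m'}'+\gen{m,m'}$. Make $\tilde E=M\times\F_p^2$ a
  group using the cocycle $(\gen{\cdot,\cdot},\gen{\cdot,\cdot}')$. Let $R$ act
  through $M$, and put $t(m,z,z')=(tm,z,z'+z)$. This is an action of $F$ by
  automorphisms. The group $\tilde E\rtimes F$ is a central extension of $G$ by
  $\F_p$ in which the lifts of $c$ and $t$ do not commute.
\end{proof}

\begin{lem}\label{lem-exist}
  Let $\cC$ be $G$-feudal with serfs $A$. Suppose that, for $i=1,2$, an
  indecomposable $\cD$-module category $\cN_i$ extends to $\cC_{K_i}$, and that
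  $\Fun_\cD(\cN_2,\cN_1)$ has a single simple object. Then some Hopf algebra of
  dimension $\abs G\abs A$ is Morita equivalent to $\cC$.
\end{lem}

\begin{proof}
  The first two conditions of Lemma~\ref{lem-lone} hold with $J_i=K_i$ and
  $J_0=\gen{c,t}$. Multiplying the associator of $\cN_1$ by a cocycle
  $\psi\in Z^2(K_1,\CC^\times)$ multiplies $\alpha$ by the restriction of
  $\psi^{\pm1}$. By Lemma~\ref{lem-G} we may therefore assume the class of
  $\alpha$ is nontrivial. On $\Z_p^2$ every nontrivial class is nondegenerate.
\end{proof}

\begin{conv*}
  $Y$ is a nonzero finite $\F_q[G]$-module with $Y^c=0$, for instance
  $(c-1)\F_q[G]$. For a subgroup $P\le E$, we write $\bar P$ for its image in
  $M$. For $J\le G$ we use repeatedly that $\abs J_p$ equals $\abs{J\cap E}$ if
  $\varphi(J)=0$, and $p\abs{J\cap E}$ otherwise.
\end{conv*}

It remains to construct $G$-feudal categories, with $A$ a $q$-group, that
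satisfy (S2), (S3), and the hypothesis of Lemma~\ref{lem-exist}.

\section{Proof of Theorem~\ref{thm-main}(i)}

Let $2j$ be the order of $p$ modulo $q$, and let $k=\F_{p^{2j}}$. Let
$\zeta\in k$ have order $q$. The involution $x\mapsto\bar x=x^{p^j}$ inverts
$\zeta$. Write $\Tr$ for the trace from $k$ to $\F_p$. Choose
$\nu\in\F_q^\times$ of order $p$, and let $t$ act on $R=\F_q\times\F_q$ by
$(x,y)\mapsto(\nu x,\nu^{-1}y)$. The $t$-invariant subgroups of $R$ are $0$,
$R_1$, $R_2$, and $R$.

Let $W$ be the $k[F]$-module induced from the character
$(x,y)\mapsto\zeta^{x+y}$ of $R$. It has dimension $p$ over $k$ and carries an
invariant Hermitian form $h$ for which the natural basis is orthonormal. The
group $R$ acts faithfully, and $W^{R_1}=W^{R_2}=0$. Put
$n=\dim_{\F_p}W=2jp$.

There are $p^j-1$ nonzero elements $\epsilon\in k$ with
$\bar\epsilon=-\epsilon$. Since $q$ divides $p^j+1$ we have $p^j\ne3$, so
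$p^j-1>2j$. Hence we can choose two such elements $\epsilon_1,\epsilon_2$ with
different minimal polynomials over $\F_p$. On $M=W\oplus W$ define
\begin{gather*}
  \bigl((w_1,w_2),(w_1',w_2')\bigr)=\Tr h(w_1,w_1')-\Tr h(w_2,w_2'),\\
  D(w_1,w_2)=(\epsilon_1w_1,\epsilon_2w_2),\qquad \gen{m,m'}=(Dm,m').
\end{gather*}
The first form is symmetric and the last is symplectic. Both are nondegenerate
and $F$-invariant. In this section \emph{isotropic} and \emph{Lagrangian} refer
to the symmetric form. Let $W_1=\{(w,w)\}$ and $W_2=\{(w,-w)\}$, which are
Lagrangian. Definition~\ref{defn-G} now gives a group $G$ with
$\abs G_p=p^{2n+2}$.

\begin{lem}\label{lem-pencil}
  Let $L,L'\le M$ be $\F_p$-subspaces.
  \begin{enumerate}[{\normalfont (i)}]
  \item If $L$ is Lagrangian, then $\gen{L,L}\ne0$.
  \item If $L$ is invariant under $R_1$ or $R_2$, then $\dim L$ is even.
  \item If $L$ and $L'$ are Lagrangians, each invariant under $R_1$ or $R_2$,
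    then $\dim(L\cap L')$ is even.
  \end{enumerate}
\end{lem}

\begin{proof}
  If $L$ is Lagrangian and $\gen{L,L}=0$, then $DL\subseteq L^\perp=L$. The
  summands of $W\oplus W$ are the primary components of $D$ over $\F_p$, so $L$
  is a sum of Lagrangians of the two summands. This contradicts
  Lemma~\ref{lem-gauss}, as $\dim_kW$ is odd.

  Every nontrivial irreducible $\F_p[R_i]$-module has dimension $2j$, which
  gives (ii). For (iii), recall that the Lagrangians form two families. As $n$
  is even, two Lagrangians lie in the same family iff their intersection has
  even dimension. By (ii), both $L$ and $L'$ lie in the family of $W_1$.
\end{proof}

We next define a class $\omega\in H^3(G,\CC^\times)$. Write the $M$-component
of $g\in G$ as $(x_1(g)+x_2(g),\,x_1(g)-x_2(g))$. Then $x_1,x_2\colon G\to W$
are $1$-cocycles. Inducing the Teichm\"uller lift of the character
$\zeta^{x+y}$ lifts $W$ to an $F$-module that is free over $\Z/p^2$. Let
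$\beta$ be the associated Bockstein. Using the pairing $\Tr h$, put
\[\omega_p=x_1\smile\beta x_2\in H^3(G,\F_p).\]
Similarly, the coordinates on $R$ give $1$-cocycles $y_1,y_2$ on $G$. They
take values in $\F_q$, with $t$ acting by $\nu$ and $\nu^{-1}$ respectively.
These modules lift to $\Z/q^2$, and we put
$\omega_q=y_1\smile\beta y_2\in H^3(G,\F_q)$. Let $\omega$ be the product of
the images of $\omega_p$ and $\omega_q$ in $H^3(G,\CC^\times)$.

For a cyclic group of prime order, $\xi\smile\beta\xi$ generates
$H^3(-,\CC^\times)$ when $\xi$ generates $H^1$ with coefficients in the prime
field. The class $\omega$ therefore has the following properties.
\begin{enumerate}[(a)]
\item It is trivial on $K_1$, where $x_2=y_2=0$, and on $K_2$, where
  $x_1=y_1=0$.
\item If $g\in E$ has image $m\in M$ and $\omega$ is trivial on $\gen g$, then
  $(m,m)=4\Tr h(x_1(g),x_2(g))=0$.
\item It is nontrivial on every Sylow $q$-subgroup, being nontrivial on the
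  diagonal of $R$.
\end{enumerate}

Inflate $\omega$ to $Y\rtimes G$ and let $\cC=\Vect^\omega_{Y\rtimes G}$. This
category is $G$-feudal with serfs $Y$. Since $V=Y\oplus\hat Y$ has no nonzero
$c$-fixed vector, (S2) holds. By \cite{O}, the indecomposable module categories
over $\cC_J$ are given by subgroups $J^+\le Y\rtimes J$ together with a
trivialization of $\omega$ on $J^+$. Such a category is indecomposable over
$\cD$ iff $J^+$ maps onto $J$. By (a) we may take $Y\rtimes K_1$ and $K_2$.
Over $\cD$ these give $\cN_1=\Vect$ and $\cN_2=\cD$, so the hypothesis of
Lemma~\ref{lem-exist} holds.

\begin{lem}\label{lem-splitGT}
  Let $J$ split and put $P=J\cap E$.
  \begin{enumerate}[{\normalfont (i)}]
  \item $\bar P$ is isotropic. Hence $\abs P\le p^{n+1}$, and
    $\abs P\le p^{n-1}$ if $c\notin P$.
  \item If $c\in J$, then the image of $J$ in $F$ does not contain $R$.
  \end{enumerate}
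\end{lem}

\begin{proof}
  Choose $J^+$ as above. A Sylow $p$-subgroup of $J^+$ maps isomorphically
  onto one of $J$. So $\omega$ is trivial on $P$, and $\bar P$ is isotropic by
  (b). If $c\notin P$, then $P\cong\bar P$ and $\gen{\bar P,\bar P}=0$. In that
  case $\dim\bar P<n$ by Lemma~\ref{lem-pencil}(i).

  If $c\in J$, lift it to $c^+\in J^+$ of order $p$. By the Frattini argument
  the normalizer of $\gen{c^+}$ in $J^+$ maps onto $J$. It meets $Y$ trivially
  because $Y^c=0$. Thus $\omega$ is trivial on $J$, and (c) gives (ii).
\end{proof}

Finally we verify (S3). Let $G=J_1J_2$ with both factors split, and put
$P_i=J_i\cap E$. Suppose that $J=J_1\cap J_2$ has $\varphi(J)=0$ and that
$\abs J_p$ is a square. Then $\abs J_p=\abs{P_1\cap P_2}$, and
\[p^2\abs{P_1}\abs{P_2}\ \ge\ \abs{J_1}_p\abs{J_2}_p\ =\
  p^{2n+2}\abs{P_1\cap P_2}.\]
By Lemma~\ref{lem-splitGT}(i), $c$ lies in at least one $P_i$, say $P_1$. There
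are two possibilities.
\begin{enumerate}[(1)]
\item $c\notin P_2$. Then equality holds throughout, and $\dim\bar P_2=n-1$.
\item $c\in P_2$. Then the square $\abs{P_1\cap P_2}$ is at least $p^2$. Again
  equality holds throughout, so $\bar P_1$ and $\bar P_2$ are Lagrangians
  meeting in a line.
\end{enumerate}
In both cases equality forces $\varphi(J_1)\ne0$ and $\varphi(J_2)\ne0$. Let
$R_i'$ be the intersection of $R$ with the image of $J_i$ in $F$. Then $R_i'$
is $t$-invariant, it preserves $\bar P_i$, and $R_1'R_2'=R$.

By Lemma~\ref{lem-splitGT}(ii) we have $R_1'\ne R$, so $R_2'$ contains $R_1$ or
$R_2$. Since $n-1$ is odd, Lemma~\ref{lem-pencil}(ii) excludes (1). In case (2)
also $R_2'\ne R$, so $R_1'$ contains $R_1$ or $R_2$, and
Lemma~\ref{lem-pencil}(iii) excludes (2). Thus (S3) holds.

Lemma~\ref{lem-exist} provides $H$, of dimension $p^{2n+2}q^2\abs Y$. It is
group-theoretical because $\cC$ is pointed. Theorem~\ref{thm-crit} and
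Lemma~\ref{lem-G} complete the proof. \qed

\section{Proof of Theorem~\ref{thm-main}(ii)}

Here the action on $V$ takes over the role of $\omega$. Let $r$ be a power of
$q$ with $r\equiv-1\pmod p$. Let $k=\F_{r^2}$, and let $\zeta\in k$ have order
$p$, so that $\zeta\bar\zeta=1$. Take $R_1=R_2=(k,+)$, with $t$ acting by
$\zeta$. Let $U_i$ be the augmentation ideal of $\F_p[R_i]$, on which $R$ acts
through $R_i$. Put
\[W_i=\Ind_R^F(U_i\oplus U_i^*),\]
with its natural symplectic form, and write $\dim W_i=2d$. Note that $d\ge2$.
Let $M$ be the orthogonal sum of $W_1$ and $W_2$. Definition~\ref{defn-G} gives
a group $G$ with $\abs G_p=p^{4d+2}$. Call the elements of
$E\setminus(E_1\cup E_2)$ \emph{mixed}.

\begin{lem}\label{lem-mixed}
  If $G=J_1J_2$ and neither factor contains a mixed element, then
  $J_1\cap J_2\cap E=\gen c$.
\end{lem}

\begin{proof}
  The group $P_i=J_i\cap E$ lies in $E_1\cup E_2$, hence in $E_1$ or in $E_2$.
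  From $p^2\abs{P_1}\abs{P_2}\ge\abs G_p\abs{P_1\cap P_2}$ we get
  $\abs{P_1P_2}\ge p^{4d}$. Since $\abs{E_i}=p^{2d+1}$, we may assume
  $P_1\le E_1$ and $P_2\le E_2$. Then $P_1\cap P_2\le\gen c$. If $c\notin P_i$
  for some $i$, the symplectic form vanishes on $\bar P_i\cong P_i$, so
  $\abs{P_i}\le p^d$. This would give $\abs{P_1P_2}\le p^{3d+1}<p^{4d}$.
\end{proof}

\begin{lem}\label{lem-V}
  There is a Hermitian $k[G]$-module $X$ such that
  \begin{enumerate}[{\normalfont (i)}]
  \item $X^{E_1}=X^{E_2}=0$;
  \item $\dim_kX^g$ is odd for every mixed $g$;
  \item $X=L_1\oplus L_2$, where $L_i$ is a $K_i$-invariant Lagrangian.
  \end{enumerate}
\end{lem}

\begin{proof}
  View $\hat W_i=\Hom(W_i,\gen\zeta)$ as an $\F_p$-vector space. Let $\Pi_1$ be
  the set of all nontrivial elements of $\hat W_1$. Above each $F$-orbit of
  lines in $\hat W_2$, choose one $F$-orbit of nontrivial characters, and let
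  $\Pi_2$ be the union of the chosen orbits. Since $\abs F$ is odd, $\Pi_2$
  meets every line in an odd number of elements.

  Let $\Omega_i$ be the Hermitian space with orthonormal basis $\Pi_i$. Let
  $g\in E$, with image $(w_1,w_2)\in M$, multiply the basis vector $\lambda$ by
  $\lambda(w_i)$, and let $F$ permute the basis. This is a unitary action of
  $G$. Put
  \[X=\Omega_1\otimes\Omega_2\otimes k^p,\]
  with $G$ acting trivially on the standard Hermitian space $k^p$. Then (i) is
  clear.

  If $g$ is mixed, then $w_1\ne0$ and $w_2\ne0$. Given $\mu\in\Pi_2$, the
  number of $\lambda\in\Pi_1$ with $\lambda(w_1)\mu(w_2)=1$ is $p^{2d-1}-1$ if
  $\mu(w_2)=1$, and $p^{2d-1}$ otherwise. Modulo $2$, therefore, $\dim X^g$ is
  the number of lines of $\hat W_2$ that are nontrivial on $w_2$. This number
  is $p^{2d-1}$, which proves (ii).

  The spaces $\hat W_i$ and $\hat W_i^{\,t}$ have even dimension, so each
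  contains an even number of lines. It follows that $\Pi_i$ and $\Pi_i^t$ have
  even cardinality. Thus $t$ has an even number of fixed points and an even
  number of free orbits on $\Pi_i$, and all its eigenspaces on $\Omega_i$ have
  even dimension. They are mutually orthogonal, and Hermitian spaces over $k$
  are determined by their dimension. So, as Hermitian $\gen t$-modules,
  \[\Omega_i\cong\Theta_i\otimes(ke_+\oplus ke_-)\]
  for some $\Theta_i$, where $e_\pm$ are orthogonal $t$-fixed vectors of norm
  $\pm1$. An element $x\in X$ accordingly has four components
  $x_{\pm\pm}\in\Theta_1\otimes\Theta_2\otimes k^p$.

  Let $u$ and $u'$ be the clock and shift matrices on $k^p$. They are unitary
  and satisfy $uu'=\zeta u'u$. Put
  \begin{align*}
    L_1&=\{x: x_{+-}=ux_{++},\ x_{--}=ux_{-+}\},\\
    L_2&=\{x: x_{-+}=u'x_{++},\ x_{--}=u'x_{+-}\}.
  \end{align*}
  The space $L_1$ is the tensor product of $\Omega_1$ with a $t$-invariant
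  Lagrangian of $\Omega_2\otimes k^p$. Since $K_1$ acts on $\Omega_2$ through
  $\gen t$, it is a $K_1$-invariant Lagrangian. Likewise $L_2$ is a
  $K_2$-invariant Lagrangian. If $x\in L_1\cap L_2$, then
  $uu'x_{++}=u'ux_{++}$. So $x_{++}=0$, and hence $x=0$.
\end{proof}

Give $Y\oplus\hat Y$ its hyperbolic form, and put
\[V_0=X\oplus Y\oplus\hat Y,\qquad \Lambda_1=L_1\oplus Y,\qquad
  \Lambda_2=L_2\oplus\hat Y.\]
The Lagrangians $\Lambda_i$ are complementary, so
$V_0\cong\Lambda_1\oplus\hat\Lambda_1$ as a metric group. The normal subgroup
$E_i$ has order prime to $q$ and fixes no nonzero vector of $V_0$. Therefore
$H^*(G,V_0^m)$ and $H^*(K_i,V_0^m/\Lambda_i^m)$ vanish for all $m$.

We remove the remaining obstructions by taking powers. Let $N=\abs G$, which is
odd. Choose the data of Theorem~\ref{thm-ext}(i) for $V_0$. Replacing each
component, tensor product, and associator by its $N$th Deligne power raises the
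$4$-cocycle to the $N$th power, which is a coboundary. So there is a $G$-feudal
category $\cC'$ inducing the action on $V_0^N$.

Next choose the data of Theorem~\ref{thm-mod}(ii) for $\cC'_{K_i}$ and the
Lagrangian $\Lambda_i^N$, for $i=1,2$. Let
$\cC=\bigoplus_g(\cC'_g)^{\boxtimes N}$. It is $G$-feudal with $V=V_0^{N^2}$.
The $N$th Deligne powers of the chosen data have as their $3$-cocycles the
$N$th powers of the original ones, which are coboundaries. Hence the
$\cD$-module category $\cN_i$ with Lagrangian $\Lambda_i^{N^2}$ extends to
$\cC_{K_i}$. By Theorem~\ref{thm-mod}(i), $\Fun_\cD(\cN_2,\cN_1)$ has a single
simple object. So Lemma~\ref{lem-exist} provides $H$, of dimension
$\abs G\sqrt{\abs V}=p^{4d+2}q^b$.

Condition (S2) holds by construction. For (S3), let $g$ be mixed, and suppose
it fixes a Lagrangian $\Lambda$ of $V$. Since $g$ has order prime to $q$, we
have an orthogonal decomposition $V=V^g\oplus(g-1)V$, and $\Lambda$ decomposes
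accordingly. Thus $\Lambda^g$ is a Lagrangian of $V^g$. On the other hand
$(Y\oplus\hat Y)^g$ has the Lagrangian $Y^g$, while $X^g$ has odd dimension and
$N^2$ is odd. So the Gauss sum of $V^g$ is negative, contradicting
Lemma~\ref{lem-gauss}.

Consequently split subgroups contain no mixed elements. If $G=J_1J_2$ with both
factors split and $\varphi(J_1\cap J_2)=0$, then $\abs{J_1\cap J_2}_p=p$ by
Lemma~\ref{lem-mixed}. This is not a square, so (S3) holds.
Theorem~\ref{thm-crit} and Lemma~\ref{lem-G} complete the proof. \qed

\end{document}
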